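\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=2.54cm,right=3cm,left=3cm,bottom=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\opt}{^\star}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Worst-Case Local Rate of Anderson-Accelerated\\ Proximal Gradient Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anderson acceleration with a finite memory $m$ is known to improve the local rate of the proximal gradient method, but the size of the improvement has not been determined. If the basic method has convergence factor $\rho$, we show that the worst-case factor of the accelerated method is an explicit number $\rho_m$, which decreases from $\rho_1=\rho/\sqrt{2-\rho}$ to $\rho/(2-\rho)$ as $m$ grows. This holds for all $m\le5$, and for every $m$ when the Jacobian of the iteration is symmetric, as it is for gradient descent. The factor $\rho_m$ is attained by an infinitely smooth, strongly convex function from starting points arbitrarily close to its minimizer. Thus no finite memory can do better than halve the worst-case number of iterations. In the remaining cases the worst-case factor lies between $\rho_m$ and $\rho_5$. Finally, we show that for warm-started runs with a large memory, a nonsymmetric Jacobian can make the factor exceed $\rho_m$.
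\end{abstract}

\section{Introduction}
Anderson acceleration (AA) \cite{And65} replaces the last iterate of a fixed-point method by an affine combination of the last $m+1$ iterates, chosen by least squares. With unlimited memory on a linear problem it is essentially GMRES \cite{WN11}, and its iteration count on convex quadratics grows like the square root of the condition number. In practice the memory is small, and similar speed-ups are often observed. It is natural to ask how much of this can be guaranteed.

Mai and Johansson \cite{MJ20} adapted AA to the proximal gradient algorithm (PGA). Their main theorem says that the resulting method, AA-PGA, converges locally with a factor no larger than the norm of the Jacobian of the PGA map. They left open whether a finite memory gives a stronger guarantee. Recent work shows that it does. Here we ask for the best possible guarantee.

\subsection{Related Work}
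Local convergence of AA with bounded coefficients is due to Toth and Kelley \cite{TK15}. Extensions to non-smooth problems and to globalized methods \cite{MJ20,LBWW24,BL26} retain the factor of the basic iteration. The one-step estimates of \cite{EPRX20} contain a gain that depends on the run.

Garner, Lerman and Zhang \cite{GLZ23} proved the first a priori improvement for windowed AA. Their explicit bound applies to symmetric Jacobians $G$ and does not depend on $m$. For $G=\rho I$ it equals $\rho(2-\rho)^{-1/4}$. Lerman and Zhang \cite{LZ26} characterize the affine contractions on which AA beats $\norm{G}$. They also give explicit bounds from polynomial certificates, bound the factor by the numerical radius, and exhibit matrices for which the gain is only $O(1-\norm G)$. Both papers treat nonlinear maps by constraining the coefficients. For $m=1$, Quartz, Liu and De Sterck \cite[Theorem~4]{QLD26} prove a two-step estimate without such a constraint. It gives $\rho/\sqrt{2-\rho}$ when $G=\rho I$, and $\rho\sqrt{3/(4-\rho)}$ over all symmetric $G$ with spectrum in $[0,\rho]$. To our knowledge, the exact worst-case factor over this class, or for AA-PGA, was not known for any $m\ge1$.

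Our contributions are the following.
\begin{description}[leftmargin=0.45cm]
\item[1.] We prove that the local factor of AA-PGA is at most an explicit number $\rho_m$ if $m\le5$ or if the Jacobian is symmetric, and at most $\rho_5$ otherwise (Theorem~\ref{thm:upper}). The first case includes the memory $m=5$ used in the experiments of \cite{MJ20}. With a small Tikhonov term, as in those experiments, every larger factor is achieved with no assumption on the coefficients.
\item[2.] We show for every $m$ that $\rho_m$ is attained, with the standard initialization and arbitrarily close to the solution (Theorem~\ref{thm:lower}).
\item[3.] We show that the bound $\rho_m$, which also covers warm starts, cannot be extended to all memories and all Jacobians (Proposition~\ref{prop:large}).
\end{description}
Several ingredients come from elsewhere. The linearization of the residual recursion follows \cite{TK15,MJ20,GLZ23}. We use the least-squares step only through its orthogonality conditions, as in \cite{DT20}, and we sum these by an exponentially weighted frequency-domain argument from robust control \cite{MR97,LRP16}. Stationary AA runs built from trigonometric moment conditions appear in \cite{LZ26}, for runs on which AA coincides with the basic iteration.

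\subsection{Notation}
We write $\norm\cdot$ for the Euclidean norm and the spectral norm, $\ones$ for the all-ones vector, $\aff$ for the affine hull, and $v^*$ for the conjugate transpose. The \emph{factor} of a run is $\limsup_k\norm{y_k-y\opt}^{1/k}$, where $y_k$ and $y\opt$ are defined below.

\section{Anderson Acceleration for the Proximal Gradient Method}
We minimize $f+h$ over $\R^n$, where $f$ is convex with an $L$-Lipschitz gradient and $h$ is proper, closed and convex. Fix a step size $\gamma\in(0,1/L]$ and a memory $m\ge1$. AA-PGA \cite{MJ20} applies AA to the mapping
\[
g(y)=\prox_{\gamma h}(y)-\gamma\nabla f(\prox_{\gamma h}(y)).
\]
With $x_k=\prox_{\gamma h}(y_k)$, $r_k=g(y_k)-y_k$ and $R_k=[r_k,\dots,r_{k-m_k}]$, it computes
\begin{equation}\label{eq:aa}
\alpha^k\in\argmin_{\ones^\top\alpha=1}\norm{R_k\alpha},\qquad
y_{k+1}=\sum_{i=0}^{m_k}\alpha_i^k\,g(y_{k-i}),\qquad k\ge0.
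\end{equation}
We stop if $r_k=0$. The standard, or \emph{cold}, start uses one point $y_0$ and $m_k=\min(m,k)$. A \emph{warm} start uses arbitrary points $y_{-m},\dots,y_0$ and $m_k=m$. In particular, the tail of any run is a warm-started run. We put
\[
z_k=R_k\alpha^k,\qquad \sigma_k=\max_{0\le i\le m_k}\norm{r_{k-i}}.
\]
The \emph{regularized} method \cite{SdB16,MJ20} with parameter $\tau>0$ minimizes $\norm{R_k\alpha}^2+\tau\norm{R_k}^2\norm\alpha^2$ in \eqref{eq:aa} instead.

\section{Local Convergence Guarantees}
Let $x\opt$ minimize $f+h$. Then $y\opt=x\opt-\gamma\nabla f(x\opt)$ is a fixed point of $g$, and $\norm{x_k-x\opt}\le\norm{y_k-y\opt}$.

\begin{assumption}\label{as:local}
The function $f$ is $C^2$ near $x\opt$, with $\nabla^2f(x\opt)\succeq\nu I$ for some $\nu\in(0,L)$. The mapping $\prox_{\gamma h}$ is differentiable at $y\opt$.
\end{assumption}

The differentiability of $\prox_{\gamma h}$ follows from the epi-differentiability assumption of \cite{MJ20}, by Lemma~1 of that paper. Since $\prox_{\gamma h}$ is the nonexpansive gradient of a convex function, its Jacobian $P$ at $y\opt$ is symmetric. By the chain rule, the Jacobian of $g$ at $y\opt$ is
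\begin{equation}\label{eq:G}
G=BP,\qquad 0\preceq B:=I-\gamma\nabla^2f(x\opt)\preceq\rho I,\qquad 0\preceq P\preceq I,\qquad \rho:=1-\gamma\nu .
\end{equation}
Thus $\rho$ is the worst-case factor of PGA. The eigenvalues of $G$ lie in $[0,\rho]$. The matrix $G$ is symmetric when $h=0$, but not in general.

\begin{assumption}\label{as:coef}
The coefficients of the run satisfy $\norm{\alpha^k}_1\le M$ for all $k$.
\end{assumption}

We now define the new factor. Let $\omega\in\big(\frac{\pi}{m+3},\frac{\pi}{m+2}\big)$ and $\rho_m$ be given by
\begin{equation}\label{eq:rhom}
\frac{\sin((m+2)\omega)}{\sin\omega}=1-\rho,\qquad
\rho_m=-\frac{\cos((m+3)\omega/2)}{\cos((m+1)\omega/2)} .
\end{equation}

\begin{lemma}\label{lem:rhom}
For $\rho\in(0,1)$, the number $\rho_m$ is well defined. It is the unique $\lambda\in(0,1)$ for which the matrix $(\lambda^{|i-j|})_{i,j=0}^{m+1}$ has smallest eigenvalue $1-\rho$. We have $\rho_1=\rho/\sqrt{2-\rho}$, and $\rho_m$ decreases strictly to $\rho/(2-\rho)$ as $m\to\infty$. For fixed $m$,
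\[
1-\rho_m=\Big(1+\cos\frac{\pi}{m+2}\Big)(1-\rho)+o(1-\rho)\qquad\text{as }\rho\to1 .
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:rhom}. \end{proof}

Our main result is the following.

\begin{theorem}\label{thm:upper}
Let Assumption~\ref{as:local} hold. Put $\bar\rho=\rho_m$ if $m\le5$ or $G$ is symmetric, and $\bar\rho=\rho_5$ otherwise. For every $\hat\rho\in(\bar\rho,1)$ there are $C,\tau_0>0$, depending only on $m$, $\rho$ and $\hat\rho$, such that the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item For every $M$ there is a neighborhood of $y\opt$ such that every run that is cold- or warm-started in it and obeys Assumption~\ref{as:coef} satisfies
\begin{equation}\label{eq:main}
\norm{r_k}\le C\hat\rho^{\,k}\sigma_0\qquad\text{and}\qquad\norm{x_k-x\opt}\le\norm{y_k-y\opt}\le C\hat\rho^{\,k}\sigma_0 .
\end{equation}
Every run that converges to $y\opt$ with bounded coefficients has factor at most $\bar\rho$.
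\item For $m=1$, all runs cold-started close enough to $y\opt$ obey Assumption~\ref{as:coef} with $M=(3+\rho)/(1-\rho)$, and hence satisfy \eqref{eq:main}.
\item For every $\tau\in(0,\tau_0]$, all runs of the regularized method started close enough to $y\opt$ satisfy \eqref{eq:main}, with no assumption on the coefficients.
\end{enumerate}
\end{theorem}
\begin{proof} See Appendix~\ref{app:upper}. \end{proof}

The source of the bound is easiest to see when $g$ is affine and $G$ is symmetric. Then $r_{k+1}=Gz_k$, and the optimality of $\alpha^k$ gives
\begin{equation}\label{eq:orth}
\ip{z_k}{Gz_{k-l}}=\norm{z_k}^2,\qquad 1\le l\le m+1 .
\end{equation}
Hence the norms $\norm{z_k}$ determine all off-diagonal entries of the positive semidefinite matrix $(\ip{z_i}{Gz_j})$ on $m+2$ consecutive indices. The diagonal entries are at most $\rho\norm{z_i}^2$. If $\norm{z_k}=\lambda^k$, this forces $(\lambda^{|i-j|})\succeq(1-\rho)I$, that is, $\lambda\le\rho_m$. The proof extends this computation to arbitrary runs and to the products $G=BP$.

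The proof also gives bounds for individual problems. One may replace $\rho$ by $\norm B\norm P$, and by $\norm G$ when $G$ is symmetric. Taking $\psi(t)=t$ in Lemma~\ref{lem:sum} below bounds the factor by the numerical radius of $G$, as \cite{LZ26} does for affine maps, so the bound $\norm G$ of \cite{MJ20} is retained. For $m\ge2$, Assumption~\ref{as:coef} cannot simply be deleted from part~(i), because of a counterexample in \cite{LZ26} (see \cite[Section~1]{QLD26}).

\section{Lower Bounds}
A cold start is special: its first $m$ steps approximate GMRES and can reduce the residual abruptly. One might hope that it avoids the slowest runs, at least near the solution of a very smooth problem. It does not.

\begin{theorem}\label{thm:lower}
Let $m\ge1$, $0<\nu<L$, $\gamma\in(0,1/L]$ and $\rho=1-\gamma\nu$. There is a $C^\infty$ function $f$ on $\R^{m+1}$ with
\[
\tfrac\nu2I\preceq\nabla^2f\preceq LI,\qquad \nabla f(0)=0,\qquad \nabla^2f(0)=\nu I,
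\]
a constant $M$, and a sequence of starting points tending to $0$ with the following property. For $h=0$, the run cold-started at any of these points has unique coefficients $\alpha^k$, obeys Assumption~\ref{as:coef}, and satisfies $\norm{x_{k+1}}=\rho_m\norm{x_k}>0$ for all $k\ge2m+1$.
\end{theorem}
\begin{proof} See Appendix~\ref{app:lower}. \end{proof}

Together, the two theorems show that the worst-case local factor of AA-PGA under Assumptions~\ref{as:local} and~\ref{as:coef} equals $\rho_m$ for $m\le5$. For AA applied to gradient descent it equals $\rho_m$ for every $m$. On ill-conditioned problems, the memories $m=1,\dots,5$ therefore divide the worst-case number of iterations by about
\[
1.5,\qquad1.707,\qquad1.809,\qquad1.866,\qquad1.901 .
\]
Since $\rho_m>\rho/(2-\rho)\ge\rho^2$, no memory divides it by more than $2$. In particular, AA with finite memory does not have the square-root dependence on the condition number, even locally.

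For general $G$ and $m\ge6$, the worst-case factor lies in $[\rho_m,\rho_5]$. It is tempting to conjecture that Theorem~\ref{thm:upper} always holds with $\bar\rho=\rho_m$. This is false.

\begin{proposition}\label{prop:large}
Let $0<\nu<L$, $\gamma=1/L$ and $\rho=1-\nu/L$. For every sufficiently large odd $m$ there are convex quadratics $f,h$ on $\R^{m+1}$ with $\nu I\preceq\nabla^2f\preceq LI$, and a warm-started run that converges with unique, bounded coefficients and has factor larger than $\rho_m$.
\end{proposition}
\begin{proof} See Appendix~\ref{app:large}. \end{proof}

\section{Conclusion}
We determined the worst-case local factor of AA-PGA for memories up to five, and for all memories when the Jacobian is symmetric. The larger speed-ups seen in practice are therefore not worst-case phenomena. Three questions remain open. We do not know the exact factor for nonsymmetric Jacobians and $m\ge6$. We do not know whether the run of Proposition~\ref{prop:large} can be reached from a cold start. Finally, the function in Theorem~\ref{thm:lower} is not exactly quadratic, and we do not know whether cold-started runs on exact quadratics can come arbitrarily close to the factor $\rho_m$.

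\appendix

\section{Proof of Lemma~\ref{lem:rhom}}\label{app:rhom}
Let $N=m+2$ and $T(t)=(t^{|j-k|})_{j,k=0}^{N-1}$. The spectral theory of these matrices is classical \cite{KMS53}. We derive the formulas that are needed here and in the later appendices. For $\omega\in(\frac\pi{N+1},\frac\pi N)$, put
\[
\mu_\omega=\frac{\sin N\omega}{\sin\omega},\qquad
\lambda=-\frac{\cos\frac{(N+1)\omega}2}{\cos\frac{(N-1)\omega}2}=\sin\omega\tan\tfrac{(N-1)\omega}2-\cos\omega .
\]
As $\omega$ increases, $\mu_\omega$ decreases strictly from $1$ to $0$, and $\lambda$ increases strictly from $0$ to $1$. Hence \eqref{eq:rhom} defines $\rho_m$, and
\begin{equation}\label{eq:mono}
\lambda>\rho_m\quad\Longleftrightarrow\quad 1-\mu_\omega>\rho .
\end{equation}

For $j\in\mathbb Z$ let $j^\circ=j-\frac{N-1}2$ and $\tilde c_j=\cos(j^\circ\omega)$. Then $\tilde c_0,\dots,\tilde c_{N-1}>0$ and $\tilde c_{-1}=\tilde c_N=-\lambda\tilde c_0$. Elementary identities give
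\begin{equation}\label{eq:ids}
\tilde c_0^2(1-\lambda^2)=\sin N\omega\sin\omega,\qquad
\tilde c_0|\lambda+e^{i\omega}|=\sin\omega,\qquad
\Sigma:=\sum_{j=0}^{N-1}\tilde c_j^2=\frac{N+\mu_\omega}2 .
\end{equation}
In particular,
\begin{equation}\label{eq:mu}
\mu_\omega=\frac{1-\lambda^2}{1+2\lambda\cos\omega+\lambda^2}.
\end{equation}
Let $c_j=\tilde c_j/\sqrt\Sigma$, $c=(c_0,\dots,c_{N-1})^\top$, $c(t)=\sum_{j=0}^{N-1}c_jt^j$ and $Q=1-2t\cos\omega+t^2$. For $|t|<1$, summing geometric series gives
\[
\sum_{k\in\mathbb Z}t^{|j-k|}c_k=\frac{(1-t^2)c_j}Q,\qquad
\sum_{k\ge0}c_kt^k=\frac{c_0(1+\lambda t)}Q,\qquad
\sum_{k\ge0}c_{N+k}t^k=-\frac{c_0(\lambda+t)}Q .
\]
Since $c_{-1-k}=c_{N+k}$, subtracting the tails yields the rational identities
\begin{equation}\label{eq:Tc}
(T(t)c)_j=\frac{(1-t^2)c_j+c_0(\lambda+t)(t^{j+1}+t^{N-j})}Q,\qquad
c(t)=c_0\,\frac{1+\lambda t+t^N(\lambda+t)}Q .
\end{equation}
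Thus $T(-\lambda)c=\mu_\omega c$. The matrix $(1-\lambda^2)T(-\lambda)^{-1}$ is tridiagonal, with diagonal $(1,1+\lambda^2,\dots,1+\lambda^2,1)$ and off-diagonal entries $\lambda$. It is positive definite, nonnegative and irreducible. By the Perron--Frobenius theorem, $\mu_\omega$ is therefore the smallest eigenvalue of $T(-\lambda)$, and it is simple. The same holds for $T(\lambda)$, with eigenvector $((-1)^jc_j)$.

For $m=1$ we have $4\cos^2\omega=2-\rho$ and $\rho_1=-\cos2\omega/\cos\omega=\rho/\sqrt{2-\rho}$. The right side of \eqref{eq:mu} decreases in $\lambda$ and in $\cos\omega$, and the angle in \eqref{eq:rhom} decreases to $0$ as $m$ grows. Hence $\rho_m$ decreases to the solution of $1-\rho=(1-\lambda)/(1+\lambda)$, which is $\rho/(2-\rho)$. As $\rho\to1$ we have $\omega\to\pi/N$ and $\lambda\to1$, so \eqref{eq:mu} gives the expansion.\qed

\paragraph{Formulas on the unit circle.}
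For $t=e^{i\theta}$, the real part of $c^\top T(t)c$ is $|c(t)|^2$. We write
\begin{equation}\label{eq:psi}
c^\top T(t)c=a^2+ib,\quad a=|c(t)|,\qquad\text{and define}\qquad \psi(t)=1-c^\top T(-t)c .
\end{equation}
Then $\psi$ is a real polynomial of degree $N-1$ with
\[
\psi(0)=0,\qquad\psi(\lambda)=1-\mu_\omega,\qquad\psi(-e^{i\theta})=1-a^2-ib .
\]
For $\theta\in(\omega,\pi]$, put $\Delta=\cos\omega-\cos\theta$ and $\Phi(\theta)=\frac{N-1}2\theta+\arg(\lambda+e^{i\theta})$. Since $Q=-2t\Delta$, the identities \eqref{eq:Tc} give
\begin{equation}\label{eq:circle}
t^{-\frac{N-1}2}c(t)=-\frac{c_0|\lambda+t|\cos\Phi(\theta)}\Delta,\qquad
c^\top T(t)c=1+\frac{t-\cos\omega-c_0(\lambda+t)c(t)}\Delta .
\end{equation}
Using $|\lambda+t|\le|\lambda+e^{i\omega}|$ and \eqref{eq:ids}, we obtain
\begin{equation}\label{eq:ab}
a\le\frac{\sin\omega}{\sqrt\Sigma\,\Delta},\qquad
\Big|b-\frac{\sin\theta}\Delta\Big|\le\frac{\sin\omega}{\sqrt\Sigma\,\Delta}\,a .
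\end{equation}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
We begin with a lemma that turns an approximate form of \eqref{eq:orth} into a rate.

\begin{lemma}\label{lem:sum}
Let $\norm G\le1$, $\rho\ge0$ and $\lambda\in(0,1)$. Let $\psi(t)=\sum_{l=1}^{m+1}\psi_lt^l$ be a real polynomial with $\psi(\lambda)>\rho$ and
\begin{equation}\label{eq:freq}
\Re\big(\psi(t)\,v^*Gv\big)\le\rho\norm v^2\qquad\text{for all }|t|=1,\ v\in\C^n .
\end{equation}
There are $\eta\in(0,1]$ and $C$, depending only on $\psi,\rho,\lambda,m$, with the following property. Suppose that for $0\le k\le K$ there are numbers $n_k\ge\norm{z_k}^2$ such that
\begin{equation}\label{eq:hyp}
\norm{z_k}\le2\sigma_k,\qquad\norm{r_{k+1}-Gz_k}\le\eta\sigma_k,\qquad
|\ip{z_k}{r_{k-i}}-n_k|\le\eta\sigma_k^2\quad(0\le i\le m_k).
\end{equation}
Then $\sigma_k\le C\lambda^k\sigma_0$ for $0\le k\le K+1$.
\end{lemma}
\begin{proof}
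The constants $C_1,C_2,C_3$ below depend only on $\psi,\rho,\lambda,m$. Put $\xi_k=\lambda^{-k}z_k$ for $0\le k\le K$, and $\xi_k=0$ otherwise. Let
\[
\hat\xi(t)=\sum_k\xi_kt^k,\qquad Z=\sum_k\norm{\xi_k}^2,\qquad W=\sum_{k=0}^{K+1}\lambda^{-2k}\sigma_k^2 .
\]
By Parseval's identity and \eqref{eq:freq},
\begin{equation}\label{eq:pars}
\sum_{k=0}^K\sum_{l=1}^{m+1}\psi_l\ip{\xi_k}{G\xi_{k-l}}
=\frac1{2\pi}\int_0^{2\pi}\Re\big(\psi\,\hat\xi^*G\hat\xi\big)(e^{i\theta})\,d\theta\le\rho Z .
\end{equation}
For $m+1\le k\le K$ and $1\le l\le m+1$, the residual $r_{k-l+1}$ lies in the window at step $k$. Hence \eqref{eq:hyp} gives $|\ip{z_k}{Gz_{k-l}}-n_k|\le\eta(\sigma_k^2+2\sigma_k\sigma_{k-l})$. Since $\ip{\xi_k}{G\xi_{k-l}}=\lambda^{l-2k}\ip{z_k}{Gz_{k-l}}$ and $\psi(\lambda)>0$, the $k$th inner sum in \eqref{eq:pars} is at least
\[
\psi(\lambda)\norm{\xi_k}^2-C_1\eta\,\lambda^{-2k}\sum_{l=0}^{m+1}\sigma_{k-l}^2 .
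\]
Also $\sigma_{k+1}\le3\sigma_k$ by \eqref{eq:hyp}, so all terms with $k\le m$ are $O(\sigma_0^2)$. It follows that
\[
(\psi(\lambda)-\rho)Z\le C_2(\sigma_0^2+\eta W).
\]
On the other hand, $\norm{r_{k+1}}\le\norm{z_k}+\eta\sigma_k$, and each residual lies in at most $m+1$ windows. Hence $W\le C_3(\sigma_0^2+Z+\eta^2W)$. For small $\eta$, the last two inequalities give $W\le C^2\sigma_0^2$.
\end{proof}

The next lemma is a support-function form of the known containment region for the numerical range of a product of two positive contractions \cite{Kla12,DLWWZ15}. We include a direct proof.

\begin{lemma}\label{lem:nr}
Let $0\preceq B,P\preceq I$. If $\zeta\in\C$ and $a\ge0$ satisfy $\Re\zeta=1-a^2$ and $|\zeta|\le2(1+a)$, then $\Re(\zeta\,v^*BPv)\le\norm v^2$ for all $v\in\C^n$.
\end{lemma}
\begin{proof}
Let $\norm v=1$. Write $Bv=s_1v+v_1$ and $Pv=s_2v+v_2$ with $v_1,v_2\perp v$. Then $s_j\in[0,1]$. Since $B^2\preceq B$ and $P^2\preceq P$, we have $\norm{v_j}^2\le s_j(1-s_j)$. With $s=\sqrt{s_1s_2}$ we have $(1-s_1)(1-s_2)\le(1-s)^2$. Therefore
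\[
\Re\big(\zeta(s_1s_2+v_1^*v_2)\big)\le(1-a^2)s^2+2(1+a)s(1-s)=1-\big(1-(1+a)s\big)^2\le1 .\qedhere
\]
\end{proof}

The restriction $m\le5$ enters only through the following inequality.

\begin{lemma}\label{lem:seven}
If $3\le N\le7$, then the polynomial in \eqref{eq:psi} satisfies $|\psi(-e^{i\theta})|\le2(1+a)$ for all $\omega\in(\frac\pi{N+1},\frac\pi N)$ and all $\theta$.
\end{lemma}
\begin{proof}
By symmetry we may take $\theta\in[0,\pi]$. The claim is equivalent to
\[
|b|\le H(a):=\sqrt{(1+a)^3(3-a)} .
\]

\emph{Step 1: isoperimetric bounds.} Let $\Pi=\sum_{j=0}^{N-1}c_j$, so that $a\le\Pi$. With $d_j=-j^\circ\tan(j^\circ\omega)$,
\[
\frac{d}{d\omega}\log\Pi=\frac{\sum\tilde c_jd_j}{\sum\tilde c_j}-\frac{\sum\tilde c_j^2d_j}{\sum\tilde c_j^2}\le0
\]
by Chebyshev's sum inequality, since $\tilde c_j$ and $d_j$ both decrease in $|j^\circ|$. Evaluating at $\omega=\frac\pi{N+1}$ gives $\Pi\le\sqrt{2/(N+1)}\cot\frac\pi{2N+2}$. Hence $\Pi\le\Pi_0$, where $\Pi_0=2.342$ for $N\le6$ and $\Pi_0=2.514$ for $N=7$.

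The path with edges $c_jt^j$, $0\le j<N$, closed by a chord of length $a$, is a polygon with $N+1$ sides. Its signed area is $\frac12\Im\sum_{j<k}c_jc_kt^{k-j}=b/4$. A closed polygon with $q$ sides and perimeter $\ell$ has signed area at most $\ell^2/(4q\tan\frac\pi q)\le\ell^2/(4\pi)$ in absolute value \cite{FTT55}. We apply this to our polygon, and to the union of the path with its reflection in the midpoint of the chord. This gives
\begin{equation}\label{eq:iso}
|b|\le\frac{(\Pi_0+a)^2}{(N+1)\tan\frac\pi{N+1}},\qquad |b|\le\frac{2\Pi_0^2}\pi<4.03 .
\end{equation}
The function $H$ is log-concave, with $H(1.1)>4.19$ and $H(2.52)>4.5$. So the second bound settles $a\ge1.1$.

The derivative of $H(a)/(\Pi_0+a)^2$ has the sign of $2\Pi_0-3-\Pi_0a$. It therefore suffices to compare the first bound with $H$ at the two ends of an interval. For $N\le6$, the first bound is at most $1.63<\sqrt3=H(0)$ at $a=0$, and at most $3.52$ at $a=1.1$. For $N=7$, it is at most $2.306<2.317<H(1/4)$ at $a=1/4$, and at most $3.95$ at $a=1.1$. Only the case $N=7$, $a<1/4$ remains.

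\emph{Step 2: the remaining case.} Now $\omega\in(\pi/8,\pi/7)$ and $3.5\le\Sigma\le4$. Thus $a\ge|D|/2$, where $D=1+2\sum_{j=1}^3\cos j\omega\cos j\theta$. The function $D$ decreases in $\theta$ on $[0,60^\circ]$. At $\theta=59^\circ$ it increases in $\omega$, and exceeds $0.52$ for $\omega=\pi/8$. Hence $a<1/4$ forces $\theta>59^\circ$.

It follows that $\Delta>0.385$ and $\sin\omega/\sqrt\Sigma<0.232$, so \eqref{eq:ab} gives $|b|\le\sin\theta/\Delta+0.61a$. Since $H(a)^2=3+8a+6a^2-a^4$, we have $H(a)\ge\sqrt3+2.3a$ for $a\le1/4$. It thus suffices to prove $\sin\theta\le(\sqrt3+1.69a)\Delta$, that is,
\begin{equation}\label{eq:last}
2\cos(\theta-30^\circ)-\sqrt3\cos\omega\le1.69\,a\Delta .
\end{equation}
For $\theta\ge69^\circ$ the left side is below $1.555-1.560<0$. Let $59^\circ\le\theta\le69^\circ$. By \eqref{eq:circle}, $D\Delta=\cos4\omega\cos3\theta-\cos3\omega\cos4\theta$. So \eqref{eq:last} follows if
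\[
E:=0.845(\cos4\omega\cos3\theta-\cos3\omega\cos4\theta)-2\cos(\theta-30^\circ)+\sqrt3\cos\omega\ge0 .
\]
On our range, $\sin4\omega\ge0.97$, $\cos3\theta\le-0.89$ and $\cos4\theta\ge-0.56$. Hence
\[
\partial E/\partial\omega\ge0.845\,(4\cdot0.97\cdot0.89-3\cdot0.56)-0.76>0,
\]
and we may take $\omega=\pi/8$. Put $u=3\pi/8-\theta\in[-0.027,0.149]$. Bounding the concave term $2\cos(\theta-30^\circ)$ by its tangent at $u=0$ gives
\[
E\ge0.3233\sin4u-1.2176\,u+0.013 .
\]
We have $\sin4u\ge3.76u$ for $0\le u\le0.149$, and $\sin4u\ge4u$ for $u\le0$. In both cases $E\ge0.01$.
\end{proof}

\paragraph{Choice of the polynomial.}
Take $N=m+2$ if $m\le5$ or $G$ is symmetric, and $N=7$ otherwise. Take $\lambda=\hat\rho$, and let $\psi$ be given by \eqref{eq:psi}. Its degree is at most $m+1$, and $\psi(\lambda)>\rho$ by \eqref{eq:mono}. If $G$ is symmetric, then $0\preceq G\preceq\rho I$, and \eqref{eq:freq} holds because $\Re\psi\le1$ on the unit circle. Otherwise \eqref{eq:freq} follows from Lemma~\ref{lem:seven} and from Lemma~\ref{lem:nr} applied to $B/\rho$ and $P$. Let $\eta$ and $C$ be given by Lemma~\ref{lem:sum}.

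\paragraph{Proof of (i).}
Translate so that $y\opt=0$, write $g(y)=Gy+e(y)$, and put $e_k=e(y_k)$. Since $r_k=(G-I)y_k+e_k$, the update \eqref{eq:aa} gives
\begin{equation}\label{eq:res}
r_{k+1}=Gz_k+e_{k+1}-\sum_{i=0}^{m_k}\alpha_i^ke_{k-i}.
\end{equation}
We may assume $M\ge1$. Let $\varepsilon=(1-\rho)\eta/(4M)$, and choose $\delta>0$ such that $\norm{e(y)}\le\varepsilon\norm y$ for $\norm y\le\delta$. On this ball,
\begin{equation}\label{eq:equiv}
\norm{g(y)}\le\norm y,\qquad\tfrac{1-\rho}2\norm y\le\norm{g(y)-y}\le2\norm y .
\end{equation}
Suppose that all iterates up to $y_K$ have norm at most $\delta/M$. For $0\le k\le K$ we then have $\norm{y_{k+1}}\le M\max_i\norm{y_{k-i}}\le\delta$. By \eqref{eq:res} and \eqref{eq:equiv},
\[
\norm{r_{k+1}-Gz_k}\le2M\varepsilon\max_i\norm{y_{k-i}}\le\eta\sigma_k .
\]
Optimality of $\alpha^k$ gives $\norm{z_k}\le\sigma_k$ and $\ip{z_k}{r_{k-i}}=\norm{z_k}^2$. Thus \eqref{eq:hyp} holds, and
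\[
\tfrac{1-\rho}2\norm{y_{K+1}}\le\norm{r_{K+1}}\le C\hat\rho^{\,K+1}\sigma_0 .
\]
If the starting points are close enough to $0$, this implies $\norm{y_{K+1}}\le\delta/M$. By induction, \eqref{eq:main} holds with $C$ replaced by $2C/(1-\rho)$. For a convergent run with bounded coefficients, apply \eqref{eq:main} to a late tail of the run. Its factor is then at most $\hat\rho$, for every $\hat\rho>\bar\rho$.

\paragraph{Proof of (ii).}
This is the argument of \cite{TK15}. Let $\rho'=(1+\rho)/2$, let $\varepsilon>0$ be small in terms of $\rho$, and choose $\delta$ as above. For small $y_0$, \eqref{eq:res} gives $\norm{r_1}\le\rho'\norm{r_0}$. Suppose that $y_{k-1},y_k$ lie in the ball and that $\norm{r_k}\le\rho'\norm{r_{k-1}}\le\norm{r_0}$. Then
\[
|\alpha_1^k|\le\frac{\norm{r_k}}{\norm{r_k-r_{k-1}}}\le\frac{\norm{r_k}}{(1-\rho')\norm{r_{k-1}}} .
\]
Hence $\norm{\alpha^k}_1\le(1+\rho')/(1-\rho')=(3+\rho)/(1-\rho)$ and $\sum_i|\alpha_i^k|\norm{y_{k-i}}=O(\norm{r_k})$. So $y_{k+1}$ lies in the ball, and \eqref{eq:res} gives $\norm{r_{k+1}}\le(\rho+O(\varepsilon))\norm{r_k}\le\rho'\norm{r_k}$. This closes the induction.

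\paragraph{Proof of (iii).}
Let $n_k=\norm{z_k}^2+\tau\norm{R_k}^2\norm{\alpha^k}^2$. Comparison with $\alpha=(1,0,\dots,0)^\top$ gives $n_k\le\norm{r_k}^2+\tau\norm{R_k}^2$. Note that $\norm{r_k}^2\le\norm{R_k}^2\le(m+1)\sigma_k^2$. Hence $\norm{\alpha^k}^2\le1+1/\tau$, and $\norm{z_k}\le2\sigma_k$ if $\tau\le1/(m+1)$. The optimality conditions read $\ip{z_k}{r_{k-i}}+\tau\norm{R_k}^2\alpha_i^k=n_k$. Therefore
\[
|\ip{z_k}{r_{k-i}}-n_k|\le(m+1)\sqrt{\tau+\tau^2}\;\sigma_k^2\le\eta\sigma_k^2
\]
for $\tau\le\tau_0$, if $\tau_0$ is small enough. The proof of (i) now applies with $M=\sqrt{(m+1)(1+1/\tau)}$.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Let $\mu=1-\rho$ and $\lambda=\rho_m$. Since $h=0$, we have $x_k=y_k$. We look for $g(y)=\rho y+e(y)$, so that $r_k=-\mu y_k+e_k$. We first construct a slow run of the linear map $y\mapsto\rho y$. We then steer a cold start exactly onto it, using tiny errors $e_0,\dots,e_m$. Finally, we realize these errors by a smooth function.

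\paragraph{Step 1: a slow run.}
Call a sequence $(p_j)$ in $\R^{m+1}$ a \emph{chain} if any $m+1$ consecutive terms are linearly independent and
\begin{equation}\label{eq:chain}
\rho\ip{p_i}{p_j}=\norm{p_j}^2\qquad(0<j-i\le m+1).
\end{equation}
In a chain, $\aff\{p_{k-m},\dots,p_k\}$ is the hyperplane $\{x:\rho\ip x{p_{k+1}}=\norm{p_{k+1}}^2\}$, whose point of least norm is $p_{k+1}/\rho$. So a chain is the residual sequence of a run of AA on the linear map, and the coefficients are unique.

By Appendix~\ref{app:rhom}, $(T(\lambda)-\mu I)/\rho$ is the Gram matrix of unit vectors $\xi_0,\dots,\xi_{m+1}\in\R^{m+1}$. Its null vector has no zero entry, so any $m+1$ of these vectors form a basis. As the matrix is Toeplitz, there is an orthogonal $U$ with $U\xi_j=\xi_{j+1}$ for $0\le j\le m$. Then $p_j^\star=\lambda^jU^j\xi_0$, $j\in\mathbb Z$, is a chain with $\norm{p_j^\star}=\lambda^j$ and constant coefficients.

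\paragraph{Step 2: nearby chains.}
For $w=(w_{2m+1},\dots,w_{3m+1})$, let $\Gamma(w)$ be the matrix with diagonal entries $w_i$ and off-diagonal entries $w_{\max(i,j)}/\rho$. For $w_j^\star=\lambda^{2j}$, it is the Gram matrix of $p_{2m+1}^\star,\dots,p_{3m+1}^\star$. After an orthogonal change of coordinates, these vectors are the columns of $\Gamma(w^\star)^{1/2}$.

For $w$ in a small closed ball $\mathcal W$ centered at $w^\star$, let $p_{2m+1},\dots,p_{3m+1}$ be the columns of $\Gamma(w)^{1/2}$. Define $p_{2m},\dots,p_1$ in turn by solving the $m+1$ linear equations \eqref{eq:chain} for $p_i$. For $w=w^\star$ this reproduces $p^\star$. So if $\mathcal W$ is small, we obtain a chain $p_1,\dots,p_{3m+1}$ that depends continuously on $w$. By the Gram--Schmidt process, there are orthonormal vectors $u_1,\dots,u_m$, continuous in $w$, with
\begin{equation}\label{eq:flag}
\operatorname{span}\{u_j,\dots,u_m\}=\operatorname{span}\{p_i-p_{m+1}:j\le i\le m\},\qquad1\le j\le m .
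\end{equation}

\paragraph{Step 3: the cold start.}
Take scales $s_1>\dots>s_{m+1}>0$, and let $\varepsilon=\max_js_{j+1}/s_j$. The constants in $O(\cdot)$ below do not depend on $w$ or on the scales. Put $v_j=s_{j+1}u_{j+1}$ for $0\le j<m$, and $v_m=0$. Let $z_j$ be the point of least norm in $\aff\{v_0,\dots,v_j\}$. For $j<m$ it is the average of $v_0,\dots,v_j$ with weights proportional to $\norm{v_i}^{-2}$. Hence $z_j=s_{j+1}(u_{j+1}+O(\varepsilon))$ for $j<m$, while $z_m=0$. Moreover,
\[
z_j=(1-\kappa_j)z_{j-1}+\kappa_jv_j\qquad\text{with }\kappa_j\in(0,1],\quad1\le j\le m .
\]
We prescribe the residuals
\[
r_0=v_0,\qquad r_j=\rho z_{j-1}+\mu v_j\quad(1\le j\le m).
\]
By induction, $\aff\{r_0,\dots,r_j\}=\aff\{v_0,\dots,v_j\}$, and $r_0,\dots,r_m$ are affinely independent. So $\alpha^j$ is unique and $R_j\alpha^j=z_j$. Since $z_j=(1-\kappa_j/\mu)z_{j-1}+(\kappa_j/\mu)r_j$, we have $\norm{\alpha^j}_1\le(2/\mu)^j$.

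Let $\bar y_j=\sum_i\alpha_i^jy_{j-i}$. The update \eqref{eq:aa} reads $y_{j+1}=\bar y_j+z_j$, and the recursion for $\alpha^j$ gives $\bar y_j=\bar y_{j-1}+(\kappa_j/\mu)z_{j-1}$. We choose $y_0=\bar y_0$ so that $y_{m+1}=\bar y_m=-s_{m+1}p_{m+1}/\mu$. Then, for $1\le j\le m$,
\[
\mu\bar y_{j-1}=\mu y_{m+1}-\sum_{i=j}^m\kappa_iz_{i-1}=-z_{j-1}+O(s_{j+1}),
\]
because $(1-\kappa_j)z_{j-1}=z_j-\kappa_jv_j=O(s_{j+1})$. With $e_j:=r_j+\mu y_j$, we obtain
\begin{equation}\label{eq:errors}
\begin{aligned}
\mu y_0&=-z_0+O(s_2),& e_0&=O(s_2),\\
\mu y_j&=-\rho z_{j-1}+O(s_{j+1}),\qquad& e_j&=O(s_{j+1})\qquad(1\le j\le m).
\end{aligned}
\end{equation}

\paragraph{Step 4: landing on the slow run.}
For $k\ge m+1$, set $e_k=0$ and continue by \eqref{eq:aa}. We claim that, as $\varepsilon\to0$,
\begin{equation}\label{eq:limit}
r_k/s_{m+1}\to p_k\qquad(m+1\le k\le3m+1),\quad\text{uniformly in }w\in\mathcal W .
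\end{equation}
This is exact for $k=m+1$. Suppose that it holds up to some $k\le2m$. Then $z_k/s_{m+1}$ is the point of least norm in the affine space through $r_{m+1}/s_{m+1}$ with directions
\[
\frac{r_j-r_{m+1}}{\rho s_j}\quad(k-m\le j\le m),\qquad\frac{r_j-r_{m+1}}{s_{m+1}}\quad(m+1<j\le k).
\]
These directions converge to $u_j$ and $p_j-p_{m+1}$, respectively. By \eqref{eq:flag}, the limits form a basis of the direction space of $\aff\{p_{k-m},\dots,p_k\}$. Hence, for small $\varepsilon$, the least-squares solution is unique and continuous in $w$, its coordinates along these directions are bounded, and $z_k/s_{m+1}\to p_{k+1}/\rho$. In particular, the coefficient of $r_j$ for $j\le m$ is $O(s_{m+1}/s_j)$. By \eqref{eq:res} and \eqref{eq:errors}, $r_{k+1}=\rho z_k+O(\varepsilon s_{m+1})$. This proves \eqref{eq:limit} up to $k=2m+1$. For $k\ge2m+1$ the window contains no errors, so $r_{k+1}=\rho z_k$, and the rest of \eqref{eq:limit} follows by continuity.

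Let $\Psi(w)=(\norm{r_k}^2/s_{m+1}^2)_{k=2m+1}^{3m+1}$. This map is continuous, and by \eqref{eq:limit} it tends uniformly to the identity. For small $\varepsilon$, the map $w\mapsto w^\star+w-\Psi(w)$ therefore sends $\mathcal W$ into itself. Brouwer's theorem gives a $w$ with $\Psi(w)=w^\star$. We fix this $w$.

For $k\ge2m+1$, optimality and $r_{k+1}=\rho z_k$ give $\rho\ip{r_i}{r_{k+1}}=\norm{r_{k+1}}^2$ for $k-m\le i\le k$. So the Gram matrix of $r_{2m+1},\dots,r_{3m+1}$ is $s_{m+1}^2\Gamma(\Psi(w))=s_{m+1}^2\Gamma(w^\star)$. Up to an orthogonal map, the run thus coincides with $s_{m+1}p^\star$ from index $2m+1$ on, and
\[
\norm{y_k}=s_{m+1}\lambda^k/\mu\qquad(k\ge2m+1).
\]
All coefficients are unique and bounded by a constant $M$ that does not depend on the scales. Also, $y_k=O(s_{m+1})$ for all $k>m$.

\paragraph{Step 5: the function.}
We carry out the construction in stages $q=1,2,\dots$, each producing one run and one function
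\[
f_q(x)=-\gamma^{-1}\sum_{j=0}^m\chi_j(\norm x)\ip{e_j}x .
\]
Here $\chi_j$ is a smooth cutoff with compact support in $(0,\infty)$, equal to $1$ near the radius $\varrho_j$, where $\varrho_0=s_1/\mu$ and $\varrho_j=\rho\norm{z_{j-1}}/\mu$ for $j\ge1$. The radii $\varrho_0,\varrho_1$ depend only on $s_1$. The radius $\varrho_j$ depends only on $s_1,\dots,s_j$, and is strictly increasing in $s_j$.

At stage $q$, let $\mathcal N$ be the set of norms of the iterates of the earlier runs. This set accumulates only at $0$. Choose $s_1$ so that $\varrho_0,\varrho_1\notin\mathcal N$ and $2\varrho_0$ lies below $1/q$ and below the supports of all earlier cutoffs. Choose $\chi_0,\chi_1$ with disjoint supports in $(0,2\varrho_0)\setminus\mathcal N$. Then choose $s_2,\chi_2,s_3,\dots,\chi_m,s_{m+1}$ in this order, with $\varrho_j\notin\mathcal N$ and with all supports disjoint from each other and from $\mathcal N$. By \eqref{eq:errors}, taking each new scale small enough ensures the following:
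\begin{itemize}
\item $\varepsilon$ is small enough for Step 4, and $\chi_j=1$ near $\norm{y_j}$ for $0\le j\le m$;
\item the norms $\norm{y_k}$, $k>m$, lie below all the supports;
\item all derivatives of $f_q$ up to order $q+2$ have norm at most $2^{-q}\min(\nu/2,L-\nu)$.
\end{itemize}
Put $f(x)=\frac\nu2\norm x^2+\sum_qf_q(x)$. The series converges with all derivatives, and each $f_q$ vanishes near $0$. So $f$ is $C^\infty$ and has the stated gradient and Hessian properties. Along each constructed run, $y_k-\gamma\nabla f(y_k)=\rho y_k+e_k$ for all $k$. These runs are therefore cold-started runs of \eqref{eq:aa} for $f$, and their starting points tend to $0$.\qed

\section{Proof of Proposition~\ref{prop:large}}\label{app:large}
We construct a solution of \eqref{eq:orth} in dimension $m+1$ as a sum of planar rotations. Moving one frequency makes its weight complex. This weight can be realized by a nonsymmetric $2\times2$ block, at a cost smaller than the gain.

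Let $m=2p-1$ and $N=m+2$, take $\lambda=\rho_m$ for now, and use the notation of Appendix~\ref{app:rhom}. The function $\Phi$ increases from $0$ to $(p+1)\pi$ on $[0,\pi]$, with $\Phi'\ge p$. Define $\theta_i$ by $\Phi(\theta_i)=(i+\frac12)\pi$ for $0\le i\le p$. By \eqref{eq:Tc}, $\theta_0=\omega$, and by \eqref{eq:circle}, $c(e^{i\theta_l})=0$ for $1\le l\le p$.

\paragraph{Step 1: weights.}
For any $0<\vartheta_1<\dots<\vartheta_p<\pi$, let $t_j=e^{i\vartheta_j}$ and $q(t)=\prod_j(t-t_j)(t-\bar t_j)$. Lagrange interpolation of $t^{l-1}$ at the $2p$ zeros of $q$, evaluated at $-\lambda$, gives
\begin{equation}\label{eq:moments}
2\Re\sum_{j=1}^pw_jt_j^l=(-\lambda)^l\quad(1\le l\le m+1),\qquad
w_j=\frac{\lambda\,q(-\lambda)}{(\lambda+t_j)\,t_jq'(t_j)} .
\end{equation}
Differentiating $q(e^{i\theta})=e^{ip\theta}\prod_j(2\cos\theta-2\cos\vartheta_j)$ shows that $t_jq'(t_j)$ has argument $p\vartheta_j-(j+\frac12)\pi$. Since $q(-\lambda)>0$, it follows that
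\begin{equation}\label{eq:argw}
\arg w_j=(j+\tfrac12)\pi-\Phi(\vartheta_j).
\end{equation}

Fix a small $\delta_0>0$. Choose an index $j'$, depending on $m$, such that $\delta:=\pi-\theta_{j'}\to\delta_0$ as $m\to\infty$, and put $j=p-j'$. Since $(\lambda+e^{i\delta})(\lambda-e^{-i\delta})=\lambda^2-1+2i\lambda\sin\delta$, we have
\[
\Phi(\delta)+\Phi(\pi-\delta)=(p+1)\pi-\phi,\qquad\phi:=\arctan\frac{2\lambda\sin\delta}{1-\lambda^2}.
\]
Thus $\Phi(\delta)=(j+\frac12)\pi-\phi$. For large $m$ this gives $1\le j<j'$ and $\theta_{j-1}<\delta<\theta_j$. Take $\vartheta_j=\delta$, and $\vartheta_i=\theta_i$ for $i\ne j$. By \eqref{eq:argw}, $\arg w_j=\phi$ and all other weights are positive.

\paragraph{Step 2: blocks.}
Let $\eta_k^{(i)}=(\cos k\vartheta_i,\sin k\vartheta_i)^\top$ and $J=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$. We choose invertible $2\times2$ matrices $X_i$ and $G_i$ with
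\begin{equation}\label{eq:blocks}
X_i^\top G_iX_i=2(\Re w_i)I-2(\Im w_i)J .
\end{equation}
For $i\ne j,j'$, take $G_i=I$ and $X_i=\sqrt{2w_i}\,I$. For the block $j$, take
\[
G_j=B_0P_0,\qquad B_0=\diag(1,1-\varepsilon),\qquad P_0=I-\frac\varepsilon2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
Then $G_j=S-\frac{\varepsilon^2}4J$, where $S=I+O(\varepsilon)$ is symmetric, and $S^{-1/2}JS^{-1/2}=J/\sqrt{\det S}$. For small $\phi$ there is an $\varepsilon=O(\sqrt\phi)$, continuous in $\phi$, with $\varepsilon^2=4\sqrt{\det S}\tan\phi$. With this choice, \eqref{eq:blocks} holds for $X_j=\sqrt{2\Re w_j}\,S^{-1/2}$. For the block $j'$, let $\beta=\norm{X_j}^2$ and $F=\diag(1,-1)$, and take
\[
X_{j'}=\big(2w_{j'}I+F(\beta I-X_j^2)F\big)^{1/2},\qquad G_{j'}=2w_{j'}X_{j'}^{-2}.
\]
Then $G_{j'}$ is symmetric and $0\prec G_{j'}\preceq I$.

Let $\xi_k=(X_i\eta_k^{(i)})_{i=1}^p\in\R^{m+1}$ and $\tilde G=\diag(G_1,\dots,G_p)$. Since $\vartheta_{j'}=\pi-\vartheta_j$, we have $\eta_k^{(j')}=(-1)^kF\eta_k^{(j)}$. So the oscillations of the squared norms of blocks $j$ and $j'$ cancel. Together with \eqref{eq:moments} and \eqref{eq:blocks}, this gives for all $k\in\mathbb Z$
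\begin{equation}\label{eq:xi}
\norm{\xi_k}^2=\rho':=\beta+2\sum_{i\ne j}w_i,\qquad
\ip{\xi_k}{\tilde G\xi_{k-l}}=(-\lambda)^l\quad(1\le l\le m+1).
\end{equation}

\paragraph{Step 3: the inequality $\rho'<\rho$.}
Apply \eqref{eq:moments} to the polynomial $\psi(-t)$, which has no constant term. Its real part is $1$ at $t_i$ for $i\ne j$, because $c(t_i)=0$. With $a,b$ evaluated at $\theta=\delta$, we obtain
\[
\rho=\psi(\lambda)=2\sum_{i\ne j}w_i+2(\Re w_j)(1-a^2+b\tan\phi).
\]
Hence
\[
\rho-\rho'=2(\Re w_j)\big(1-a^2+b\tan\phi-\norm{S^{-1}}\big).
\]
As $m\to\infty$, we have $\omega\to0$ and $\lambda\to\lambda_\infty=\rho/(2-\rho)$. By \eqref{eq:ab}, $a\to0$ and $b\to\sin\delta_0/(1-\cos\delta_0)$. The last bracket therefore tends to
\[
\frac{2\lambda_\infty(1+\cos\delta_0)}{1-\lambda_\infty^2}-O(\sqrt{\delta_0}),
\]
which is positive if $\delta_0$ is small enough in terms of $\rho$. So $\rho'<\rho$ for all large odd $m$. For fixed $m$ and $j'$, the construction in Steps 1 and 2 is continuous in $\lambda$. We may thus increase $\lambda$ slightly beyond $\rho_m$ while keeping \eqref{eq:xi} and $\rho'<\rho$.

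\paragraph{Step 4: the run.}
Let $G=\rho'\tilde G$, $z_k=(-\lambda)^k\xi_k$ and $r_{k+1}=Gz_k$. By \eqref{eq:xi}, the relations \eqref{eq:orth} hold. The frequencies $\pm\vartheta_i$ are distinct, so any $m+1$ consecutive residuals form a basis of $\R^{m+1}$. Hence $\aff\{r_{k-m},\dots,r_k\}$ is the hyperplane $\{x:\ip{z_k}x=\norm{z_k}^2\}$, whose point of least norm is $z_k$. It follows that $y_k=(G-I)^{-1}r_k$ is a warm-started run of \eqref{eq:aa} for $g(y)=Gy$, with unique coefficients and factor $\lambda>\rho_m$. The matrix $(-\lambda)^{-k}R_k$ has the form $A_1U^kA_2$, with fixed invertible $A_1,A_2$ and a fixed orthogonal $U$. So the coefficients $\alpha^k=R_k^{-1}z_k$ are bounded.

Finally, by construction $G=BP$ with $0\prec B\preceq\rho'I$ and $0\prec P\preceq I$. Take
\[
f(x)=\tfrac L2x^\top(I-B)x,\qquad h(x)=\tfrac L2x^\top(P^{-1}-I)x .
\]
Then $\nu I\preceq\nabla^2f\preceq LI$, $\prox_{\gamma h}(y)=Py$, and $g(y)=Gy$.\qed

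\end{document}
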